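\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Dean--Kawasaki equations with non-stationary noise]{Dean--Kawasaki equations with non-stationary noise: a boundary obstruction and a short proof of well-posedness}
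\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fehrman \cite{F} states a well-posedness theorem for the Dean--Kawasaki equation with correlated, non-stationary Stratonovich noise and no-flux boundary conditions. We show that its existence assertion is false as stated. A nonzero stochastic kinetic solution exists if and only if the noise is tangent to the boundary, and the hypotheses of \cite{F} exclude tangency. We give a short proof of the corrected theorem. One comparison estimate yields uniqueness, the pathwise $L^1$-contraction, and the strong convergence of approximations on the original probability space. On the torus we recover all of the conclusions of \cite{F}.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns nonnegative solutions of the inhomogeneous Dean--Kawasaki equation
\begin{equation}\label{eq}
\dd\rho=\nabla\cdot a\nabla\phi(\rho)\dd t-\sum_k\nabla\cdot(\sqrt\rho\,g_k)\circ\dd B^k\quad\text{in }U\times(0,T),
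\end{equation}
where $U$ is the torus, or a smooth bounded domain with no-flux boundary conditions. The $B^k$ are independent Brownian motions and the $g_k$ are vector fields. We call the noise \emph{tangent} if $g_k\cdot\nu=0$ on $\partial U$ for every $k$, where $\nu$ is the outer normal. On the torus every noise is tangent.

The main theorem of Fehrman \cite[Theorem~1.1]{F} asserts existence, uniqueness, an $L^1$-contraction, and a list of estimates for \eqref{eq}. It is stated on a bounded domain, with $\sum_kg_k\otimes g_k$ a positive multiple of the uniformly elliptic matrix $a$. Such a noise is never tangent. We do not prove that theorem as stated, because its existence assertion is false. We prove the following correction.

\begin{thm}[cf.\ Corollary~\ref{cor_tangent}, Theorem~\ref{thm_unique}, Theorem~\ref{thm_exist}]\label{thm_main}
Under Assumptions~\ref{as_d} and \ref{as_n}, let $\rho_0\in L^1(\Omega;L^1(U))$ be nonnegative, $\F_0$-measurable, and not almost surely zero. Then \eqref{eq} has a stochastic kinetic solution in the sense of Definition~\ref{def_sol} if and only if the noise is tangent. The solution is unique, and it is almost everywhere positive on the event $\{\rho_0\neq0\}$. Any two solutions satisfy, almost surely,
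\begin{equation}\label{contraction}
\max_{t\in[0,T]}\norm{\rho_1(t)-\rho_2(t)}_{L^1(U)}\le\norm{\rho_{1,0}-\rho_{2,0}}_{L^1(U)}.
\end{equation}
Solutions obey the estimates of Proposition~\ref{prop_energy}. For the noise of \cite{F} on the torus they also obey those of Proposition~\ref{prop_log}.
\end{thm}

Thus every assertion of \cite[Theorem~1.1]{F} holds when the domain is replaced by the torus, with the estimates read as in Remark~\ref{rem_est}. On a bounded domain, well-posedness is restored by cutting off the noise in an arbitrarily thin boundary layer. For tangent noise on a bounded domain we claim neither the positivity of the boundary trace, which \cite{F} requires of solutions and which we do not need, nor Proposition~\ref{prop_log}. We also leave open whether non-tangent noise can be treated with a weaker notion of solution.

The It\^o form of \eqref{eq} involves the coefficients
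\begin{equation}\label{Gbh}
G=\sum_kg_k\otimes g_k,\qquad b=\sum_kg_k\,\nabla\cdot g_k,\qquad h=\sum_k(\nabla\cdot g_k)^2,
\end{equation}
and it formally reads
\[
\dd\rho=\nabla\cdot\big(a\nabla\phi(\rho)+\tfrac18G\nabla\log\rho+\tfrac14\one_{\{\rho>0\}}b\big)\dd t-\sum_k\nabla\cdot(\sqrt\rho\,g_k)\dd B^k .
\]

\subsection{Boundary noise and tangency}
Under the no-flux condition, the noise acts on a test function $\varphi$ through
\[
\int_U\sqrt\rho\,g_k\cdot\nabla\varphi=-\int_U\varphi\,\nabla\cdot(\sqrt\rho\,g_k)+\int_{\partial U}\varphi\sqrt\rho\,g_k\cdot\nu .
\]
The last term is a forcing that is white in time and concentrated on $\partial U$. We show in Proposition~\ref{prop_boundary} that it is incompatible with $H^1$-regularity up to the boundary. In \cite{F} this term is lost in the integration by parts of Appendix~A, and in the applications of It\^o's formula to the regularized equation.

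The problem is visible in the simplest example. Take $U=(0,1)$, $a=1$, $\phi(\rho)=\rho$, a single field $g=1$, and $\rho_0=1$, so that $b=h=0$. The energy identity in the proof of \cite[Proposition~2.12]{F} gives $\E\int_U\rho(t)^2\le1$. Since the mass is one, this forces $\rho\equiv1$. But testing the equation with $\varphi(x)=x$ then gives $\dd\int_Ux\rho=\dd B$, which is absurd.

\subsection{Convergence from a comparison estimate}\label{sec_idea}
We regularize the coefficients only outside $(1/n,n)$. After truncation, the approximate solutions then satisfy the same equation as exact solutions. Proposition~\ref{prop_compare} shows that any two of them satisfy \eqref{contraction} up to small errors and the single term
\[
\frac12\int_0^t\int_UZ_\beta(\rho_1)Z_\beta(\rho_2)\,\nabla\cdot b,
\]
where $Z_\beta$ is a smoothed indicator of $[0,\beta]$. This term is \emph{bilinear}, so it passes to weak limits taken in one factor at a time. By Proposition~\ref{prop_vacuum}, the logarithmic diffusion forces the weak limit of $Z_\beta(\rho_n)$ to become constant in space as $\beta\to0$. Since $\int_U\nabla\cdot b=0$, the term disappears. The approximations are therefore a Cauchy sequence in $L^1(\Omega;C([0,T];L^1(U)))$. Iterated weak limits also solve the regularized equation, starting from linear equations.

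\subsection{Comparison to \cite{F}}
All references are to the arXiv version of April 2025. There, uniqueness is proved by multiplying mollified kinetic functions. Existence is a separate argument, which uses logarithmic estimates, tightness, the Jakubowski--Skorokhod theorem, an identification of martingales, the Gy\"ongy--Krylov lemma, a proof that the kinetic measure has no atoms in time, and two extensions of the class of initial data. None of these steps occurs below. We treat $L^1$ data at once, continuity in time comes from uniform convergence, and the kinetic measure is explicit. The logarithmic estimates are proved last and play no part in well-posedness.

We do take from \cite{F} the dichotomy between zero and positive solutions, the integration by parts in the term containing $b$, and the $H^{-1}$ computation behind Proposition~\ref{prop_log}.

\subsection{Comments on the literature}
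The solution concept, the cutoffs at zero and infinity, and the cancellation between the noise and the Stratonovich correction are due to Fehrman and Gess \cite{FG}. Their method was extended to Dirichlet conditions by Popat \cite{P}, to singular interactions by Wang, Wu, and Zhang \cite{WWZ}, and to Vlasov--Fokker--Planck equations by Hao, Wu, and Zimmer \cite{HWZ}. For linear Dirichlet problems, the need for compatibility conditions or weights at the boundary is known from Flandoli \cite{Fl} and Krylov \cite{K94}. Du \cite{Du} uses tangency to control second derivatives in that setting.

Comparing truncations is the method of renormalized solutions; see Blanchard and Murat \cite{BM}. Dareiotis, Gerencs\'er, and Gess \cite{DGG} and Dareiotis and Gess \cite{DG} construct solutions from $L^1$-stability estimates, for more regular noise coefficients. Young measures are used to obtain strong convergence for stochastic conservation laws by Debussche and Vovelle \cite{DV}. Our approximations of the absolute value are those of Yamada and Watanabe \cite{YW}, the delay in Proposition~\ref{prop_reg} is Tonelli's classical device, and Lemma~\ref{lem_ito} is proved by smoothing as in Krylov \cite{K13}.

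\section{Stochastic kinetic solutions of \eqref{eq}}

Section~\ref{sec_setting} fixes the hypotheses. Section~\ref{sec_sol} defines solutions and shows that tangency is necessary. Uniqueness, existence, and the estimates are proved in Sections~\ref{sec_unique}, \ref{sec_exist}, and \ref{sec_est}.

\subsection{The setting}\label{sec_setting}

\begin{assumption}\label{as_d}
The set $U$ is the $d$-dimensional torus or a smooth, bounded, connected open subset of $\R^d$. The matrix $a\in C^2(\overline U)$ is symmetric and positive definite on $\overline U$. The function $\phi\in C([0,\infty))\cap C^{1,1/2}_{\rm loc}((0,\infty))$ satisfies $\phi(0)=0$, and $\phi'$ is bounded above and below by positive constants.
\end{assumption}

\begin{assumption}\label{as_n}
The $B^k$ are independent real Brownian motions for a complete, right-continuous filtration $(\F_t)$ on $(\Omega,\F,\P)$. The fields $g_k$ belong to $C^1(\overline U;\R^d)$. In \eqref{Gbh}, $h$ is bounded, $G$ and $b$ belong to $C^1(\overline U)$, and $G$ is positive definite at every interior point.
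\end{assumption}

\begin{remark}\label{rem_F}
In \cite{F} one has $a=ss^t$, and the noise is $s\xi$ with $\xi=\sum_kf_kB_k$ for $d$-dimensional Brownian motions $B_k$. The coefficients are $C^2$, which we understand up to the boundary, where \cite{F} evaluates them. The sum $\kappa=\sum_kf_k^2$ is a positive constant, and $\sum_k|\nabla f_k|^2$ is bounded. Let the $g_k$ enumerate the columns of the matrices $f_ks$. Since $\sum_kf_k\nabla f_k=0$, we obtain $G=\kappa a$, $b=\kappa s(\nabla\cdot s^t)$, and $h=\langle\nabla\cdot s\xi\rangle_1$ in the notation of \cite{F}. So Assumption~\ref{as_n} holds, and $\sum_k(g_k\cdot\nu)^2=\kappa\,a\nu\cdot\nu>0$ on $\partial U$. Multiplying the $g_k$ by a $C^2(\overline U)$ function that is positive in $U$ and zero on $\partial U$ gives a tangent noise satisfying Assumption~\ref{as_n}.
\end{remark}

Both assumptions are in force throughout. We write $U_T=U\times[0,T]$, $\int=\int_U$, and $\norm\cdot_p=\norm\cdot_{L^p(U)}$. Unless we say otherwise, constants $C$ depend only on $U$, $T$, and the coefficients. Stochastic integrals are estimated by the Burkholder--Davis--Gundy (BDG) inequality, often together with $\sum_k(\int v\,\nabla\cdot g_k)^2\le C\norm v_1^2$. On a bounded domain, $\dist\in C^\infty(\overline U)$ equals the distance to $\partial U$ near $\partial U$ and satisfies $0<\dist<1$ in $U$.

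Fix a smooth function $\theta$ with $\theta=0$ on $(-\infty,1]$, $\theta=1$ on $[2,\infty)$, and $\theta'>0$ on $(1,2)$. Set $\theta_K=\theta(\cdot/K)$ and $Z_K=1-\theta_K$. For a smooth function $\vartheta$ vanishing near zero, let
\[
S_\vartheta(\eta)=\int_0^\eta\vartheta(y)\dd y,\qquad R_\vartheta(\eta)=\int_0^\eta\sqrt y\,\vartheta'(y)\dd y .
\]
Then
\begin{equation}\label{cut}
0\le\eta\theta_K'\le C\one_{\{K<\eta<2K\}},\qquad 0\le R_{\theta_K}\le\sqrt{2K}\,\one_{\{\eta>K\}},\qquad(\eta-2K)_+\le S_{\theta_K}\le(\eta-K)_+ .
\end{equation}

\subsection{Stochastic kinetic solutions}\label{sec_sol}
Initial data are always nonnegative, $\F_0$-measurable elements of $L^1(\Omega;L^1(U))$, and $m=\int\rho_0$ denotes the mass. For a measure $q$ on $U\times\R\times[0,T]$, we write $q_t(f)$ for the integral of $f(x,\eta)$ over $U\times\R\times[0,t]$.

\begin{definition}\label{def_sol}
Let $\rho$ be a nonnegative adapted process with continuous paths in $L^1(U)$ and $\rho(0)=\rho_0$. It is a \emph{stochastic kinetic solution} if there is a random nonnegative Radon measure $q$, with $q_t(f)$ predictable for $f\in C_c^\infty(U\times\R)$, such that the following hold almost surely.
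\begin{enumerate}[(i)]
\item $\int\rho(t)=m$ for every $t$.
\item $(\rho\wedge K)\vee K^{-1}\in L^2([0,T];H^1(U))$ for every $K\ge1$.
\item $q\ge q^\rho:=\delta_\rho(\mathrm d\eta)\,\phi'(\rho)\,a\nabla\rho\cdot\nabla\rho\dd x\dd t$, where $\nabla\rho=0$ on $\{\rho=0\}$.
\item $\liminf_{M\to\infty}q(U\times[M,M+1]\times[0,T])=0$.
\item For every $t$ and $\psi\in C_c^\infty(\overline U\times(0,\infty))$, with $\Psi(x,\eta)=\int_0^\eta\psi(x,y)\dd y$, the following integrals converge and
\begin{align}\label{kinetic}
\int\Psi(x,\rho)\Big|_0^t={}&-\int_0^t\!\!\int(\nabla_x\psi)(x,\rho)\cdot\big(a\nabla\phi(\rho)+\tfrac18G\nabla\log\rho+\tfrac14b\big)-q_t(\partial_\eta\psi)\\
\nonumber&+\int_0^t\!\!\int(\partial_\eta\psi)(x,\rho)\big(\tfrac12h\rho+\tfrac14b\cdot\nabla\rho\big)+\sum_k\int_0^t\!\!\int\sqrt\rho\,g_k\cdot\nabla\big(\psi(x,\rho)\big)\dd B^k .
\end{align}
\end{enumerate}
\end{definition}

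The traces of the truncations in (ii) determine a trace $\rho^\partial$ on $\partial U\times[0,T]$ with values in $[0,\infty]$. For the noise of Remark~\ref{rem_F}, \cite[Definition~2.4]{F} is Definition~\ref{def_sol} with one more requirement: on $\{m>0\}$, both $\rho$ and $\rho^\partial$ are positive almost everywhere. The next proposition already shows that this cannot happen on a bounded domain.

\begin{prop}\label{prop_boundary}
Almost surely, every solution satisfies $\rho^\partial<\infty$ and $\rho^\partial g_k\cdot\nu=0$ for every $k$, almost everywhere on $\partial U\times[0,T]$. In particular, under the hypotheses of \cite{F} there is no solution in the sense of \cite{F} unless $\rho_0=0$ almost surely.
\end{prop}

\begin{proof}
The function $(\rho-M)_+\wedge1$ has trace one where $\rho^\partial=\infty$. By the trace inequality, (i), and (iii), this set has measure at most $C\big(m/M+q(U\times[M,M+1]\times[0,T])\big)$. So it is null by (iv).

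Fix $\zeta\in C_c^\infty((0,\infty))$ and $\varphi\in C^\infty(\overline U)$. Let $\varphi_\ve=\varphi Z_\ve(\dist)$, which equals $\varphi$ on $\partial U$ and is supported in a layer of width $2\ve$. Equation \eqref{kinetic} with $\psi=\varphi_\ve\zeta$ decomposes the continuous process $X=\int S_\zeta(\rho)\varphi_\ve$ as $X_0+V+\M$, where $\M$ is the stochastic integral. We have $|X|\le C\ve$, because $S_\zeta$ is bounded. By (ii) and $\norm{\nabla\varphi_\ve}_2\le C\ve^{-1/2}$, the total variation of $V$ is at most $C\ve^{-1/2}$. In these bounds $C$ may depend on $\omega$, $\zeta$, and $\varphi$, but not on $\ve$.

The $k$-th integrand of $\M$ equals
\[
\int_{\partial U}\varphi\sqrt{\rho^\partial}\,\zeta(\rho^\partial)\,g_k\cdot\nu-\int\varphi_\ve\,\zeta(\rho)\nabla\cdot(\sqrt\rho\,g_k).
\]
The second term tends to zero in $L^2([0,T];\ell^2)$, by (ii) and $\norm{\varphi_\ve}_2\to0$. Hence, almost surely as $\ve\to0$,
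\begin{equation}\label{qv}
\langle\M\rangle_T\to\int_0^T\sum_k\Big(\int_{\partial U}\varphi\sqrt{\rho^\partial}\,\zeta(\rho^\partial)\,g_k\cdot\nu\Big)^2<\infty .
\end{equation}
On the other hand, the one-dimensional It\^o formula gives
\[
\langle\M\rangle_T=X_T^2-X_0^2-2\int_0^TX\dd V-2\int_0^TX\dd\M .
\]
The first three terms on the right are at most $C\ve^{1/2}$ in absolute value. The last has quadratic variation at most $C\ve^2\langle\M\rangle_T$, so it tends to zero in probability. The limit in \eqref{qv} is therefore zero. Letting $\varphi$ and $\zeta$ range over countable dense families proves the first claim. For the noise of \cite{F}, Remark~\ref{rem_F} then gives $\rho^\partial=0$ almost everywhere, which proves the second.
\end{proof}

We now take $\psi=\varphi(x)\zeta(\eta)$ in \eqref{kinetic} and integrate by parts. Let $\phi_\zeta$ and $\ell_\zeta$ be the primitives of $\zeta\phi'$ and $\zeta/\eta$ that vanish at zero. Then
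\begin{align}\label{tested}
\int S_\zeta(\rho)\varphi\Big|_0^t+q_t(\varphi\zeta')={}&\int_0^t\!\!\int\Big(\tfrac18\ell_\zeta(\rho)\nabla\cdot(G\nabla\varphi)-a\nabla\phi_\zeta(\rho)\cdot\nabla\varphi\Big)\\
\nonumber&+\int_0^t\!\!\int\Big(\tfrac12h\rho\zeta'(\rho)\varphi-\tfrac14\zeta(\rho)\big(b\cdot\nabla\varphi+\nabla\cdot(\varphi b)\big)\Big)\\
\nonumber&+\sum_k\int_0^t\!\!\int\Big(\sqrt\rho\,\zeta(\rho)g_k\cdot\nabla\varphi-R_\zeta(\rho)\nabla\cdot(\varphi g_k)\Big)\dd B^k .
\end{align}
No boundary terms appear. Indeed, at almost every boundary point either $\rho^\partial=0$, or else every $g_k\cdot\nu$ vanishes, and with them $G\nu$ and $b\cdot\nu$.

\begin{lem}\label{lem_level}
Let $\vartheta(0)=0$ and $\vartheta'\in C_c^\infty((0,\infty))$. Every solution satisfies
\begin{equation}\label{level}
\int S_\vartheta(\rho)\Big|_0^t+q_t(\vartheta')=\int_0^t\!\!\int\Big(\tfrac12h\rho\vartheta'(\rho)-\tfrac14\vartheta(\rho)\nabla\cdot b\Big)-\sum_k\int_0^t\!\!\int R_\vartheta(\rho)\nabla\cdot g_k\dd B^k .
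\end{equation}
\end{lem}

\begin{proof}
Let $\vartheta_j(\eta)=\theta(2\eta-j)$ for integers $j\ge1$. By \eqref{tested} with $\varphi=1$, the identity holds for $\vartheta-\vartheta(\infty)\vartheta_j$. So it suffices to show that, for $\vartheta_j$, all terms of \eqref{level} tend to zero along a random subsequence.

For $q_t(\vartheta_j')$ this follows from (iv), since every unit interval in $[1,\infty)$ contains the support of some $\vartheta_j'$. The other terms tend to zero along the full sequence. The Lebesgue integrals do so because their integrands are bounded by $C\rho\one_{\{\rho>j/2\}}$. For the stochastic integrals $\M^j$, let $n_j(t)=|\{\rho(t)>j/2\}|$. Then $jn_j\le2m$ and $\sum_jn_j\le2m$, so
\[
\sum_j\langle\M^j\rangle_T\le C\sum_j\int_0^Tj\,n_j^2\le Cm^2 .
\]
Doob's inequality conditional on $\F_0$ gives $\sum_j\sup_t|\M^j_t|^2<\infty$ almost surely.
\end{proof}

The following notion covers both exact and approximate solutions.

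\begin{definition}\label{def_I}
Let $I\subseteq(0,\infty)$ be an open interval. A \emph{solution on $I$} is a pair $(\rho,q)$ as in Definition~\ref{def_sol} that satisfies (i), (ii), and $\rho^\partial g_k\cdot\nu=0$, together with (iii) on $\{\eta\in I\}$, (v) for $\psi$ supported in $\overline U\times I$, and \eqref{level} for $\vartheta'$ supported in $I$.
\end{definition}

We have shown that every solution is a solution on $(0,\infty)$. A solution on $I$ satisfies \eqref{tested} for $\zeta$ supported in $I$. By \eqref{cut}, $\norm{R_{\theta_K}(\rho)}_1\le C\min(\sqrt K,m/\sqrt K)\le C\sqrt m$. So \eqref{level} gives
\begin{equation}\label{qbound}
\E q_T(\theta_K')\le C(1+\E m)\qquad\text{whenever }[K,2K]\subset I .
\end{equation}

We use Young measures in the following form \cite{V}. Every sequence of nonnegative measurable functions $\rho_n$ on $\Omega\times U_T$ has a subsequence that \emph{generates} a measurable family $\mu=\mu_{\omega,x,t}$ of probability measures on $[0,\infty]$. This means that $H(\rho_n)\rightharpoonup\mu(H)$ weakly in $L^2(\Omega\times U_T)$ for every $H\in C([0,\infty])$.

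\begin{prop}\label{prop_vacuum}
Let $\rho_n$ be solutions on intervals $I_n\uparrow(0,\infty)$, with masses bounded in $L^1(\Omega)$, that generate $\mu$. Let $Y=1-\mu(\{0\})$. For almost every $(\omega,t)$ we have $Y\in H^1_{\rm loc}(U)$ and
\begin{equation}\label{harmonic}
\int Y\,\nabla\cdot(G\nabla\varphi)=0\quad\text{for every }\varphi\in C^\infty(\overline U).
\end{equation}
If the noise is tangent, then $Y$ does not depend on $x$.
\end{prop}

\begin{proof}
Use \eqref{tested} with $\zeta=\theta_\beta-\theta_1$, where $\beta\le1/2$ and $n$ is large. The functions $S_\zeta$, $\phi_\zeta$, $\eta\zeta'$, $\sqrt\eta\,\zeta$, and $R_\zeta$ are bounded uniformly in $\beta$. An integration by parts bounds $\int a\nabla\phi_\zeta(\rho_n)\cdot\nabla\varphi$ by $C_\varphi\sup\phi_\zeta$, and \eqref{qbound} controls the measure. Hence
\[
\E\Big|\int_0^t\!\!\int\ell_\zeta(\rho_n)\nabla\cdot(G\nabla\varphi)\Big|\le C_\varphi ,
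\]
with $C_\varphi$ independent of $n$ and $\beta$. By weak lower semicontinuity the same bound holds for $\mu(\ell_\zeta)$. As $\beta\to0$, the function $\ell_\zeta/|\log\beta|$ converges boundedly to $\one_{(0,\infty]}$. Dividing by $|\log\beta|$ and using countably many $t$ and $\varphi$, we obtain \eqref{harmonic}.

Fix $(\omega,t)$ and let $Y_\ve=Y*\varrho_\ve$ be a standard mollification. On compact subsets of $U$ we have $\nabla\cdot(G\nabla Y_\ve)=\nabla\cdot r_\ve$, where
\[
r_\ve(x)=\int Y(y)\big(G(x)-G(y)\big)\nabla\varrho_\ve(x-y)\dd y+\big((Y\nabla\cdot G)*\varrho_\ve\big)(x).
\]
This is bounded uniformly in $\ve$, because $G\in C^1$. Testing with $\iota^2Y_\ve$, for $\iota\in C_c^\infty(U)$, bounds $\iota\nabla Y_\ve$ in $L^2$. So $Y\in H^1_{\rm loc}$. Testing $\nabla\cdot(G\nabla Y)=0$ with $\iota^2Y$ now gives
\[
\int\iota^2\,G\nabla Y\cdot\nabla Y\le4\int G\nabla\iota\cdot\nabla\iota
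\]
for every compactly supported Lipschitz function $\iota$. On the torus take $\iota=1$. On a bounded domain with tangent noise we have $G\nabla\dist\cdot\nabla\dist\le C\dist$, and we take $\iota=(1-\log\dist/\log\ve)_+$. Then the right side is at most $C/|\log\ve|$, while $\iota\to1$ as $\ve\to0$. In both cases $\nabla Y=0$.
\end{proof}

\begin{cor}\label{cor_tangent}
Every solution satisfies $\one_{\{\rho>0\}}=\one_{\{m>0\}}$ almost everywhere on $\Omega\times U_T$. If there is a solution with $\P(m>0)>0$, then the noise is tangent.
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop_vacuum} to the constant sequence, for which $Y=\one_{\{\rho>0\}}$. An indicator function in $H^1_{\rm loc}(U)$ is constant, and (i) identifies the constant. If $Y=1$, then \eqref{harmonic} with $\varphi=\dist$ reads $\int_{\partial U}\sum_k(g_k\cdot\nu)^2=0$.
\end{proof}

\subsection{Uniqueness of stochastic kinetic solutions}\label{sec_unique}
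For non-tangent noise the only solution is zero, and \eqref{contraction} is trivial. \emph{From now on the noise is tangent.} In particular $b\cdot\nu=0$ and $\int\nabla\cdot b=0$.

All of the equations below have the form
\begin{equation}\label{general}
\dd u=(\nabla\cdot F+f)\dd t-\sum_kN_k\dd B^k+\dd A ,
\end{equation}
tested against $C^1(\overline U)$ as in Appendix~\ref{sec_ito}. Here $A$ is a remainder with total variation $\Var_t(A)$ on $[0,t]$, and
\begin{equation}\label{FN}
F=\lambda a\nabla u+\tfrac12\alpha^2G\nabla u+\tfrac12\alpha\gamma b,\qquad N_k=\alpha g_k\cdot\nabla u+\gamma\nabla\cdot g_k .
\end{equation}
The scalar coefficients $(\lambda,\alpha,\gamma)$ are bounded and predictable, and $\lambda$ is bounded below by a positive constant. Expanding the square gives
\begin{equation}\label{cancel}
\tfrac12\sum_kN_k^2-F\cdot\nabla u=-\lambda a\nabla u\cdot\nabla u+\tfrac12\alpha\gamma\,b\cdot\nabla u+\tfrac12h\gamma^2 .
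\end{equation}

For $\delta>0$, choose a smooth, even, convex function $\Upsilon_\delta$ with $\Upsilon_\delta(0)=0$, with $\Upsilon_\delta'(y)=1$ for $y\ge\delta$, and with $|y|\Upsilon_\delta''(y)\le\delta$. This is possible because $1/y$ is not integrable at zero. Note that $|y|-\delta\le\Upsilon_\delta(y)\le|y|$.

\begin{lem}\label{lem_kato}
Let $u_1$ and $u_2$ satisfy \eqref{general}, \eqref{FN}, and the hypotheses of Lemma~\ref{lem_ito}. Write $[\,\cdot\,]$ for the difference of corresponding quantities, and let $w=[u]$. Then
\[
\int\Upsilon_\delta(w)\Big|_0^t\le\int_0^t\!\!\int\big(\Upsilon_\delta''(w)Q+\Upsilon_\delta'(w)[f]\big)-\sum_k\int_0^t\!\!\int\Upsilon_\delta'(w)[N_k]\dd B^k+\sum_{i=1}^2\Var_t(A_i),
\]
where, with $C$ depending also on the bounds for $\lambda_i$ and $\alpha_i$,
\[
Q=C\big([\lambda]^2+[\alpha]^2\big)|\nabla u_1||\nabla u_2|+C\big(|[\gamma]|+|[\alpha\gamma]|\big)\sum_{i=1}^2\big(|\nabla u_i|+|\gamma_i|\big).
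\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem_ito} to $w$. For scalars $c_i$ and a symmetric matrix $P$ we have
\[
P[c^2\nabla u]\cdot[\nabla u]=P[c\nabla u]\cdot[c\nabla u]-[c]^2P\nabla u_1\cdot\nabla u_2 .
\]
We use this with $(c,P)=(\sqrt\lambda,a)$ and $(c,P)=(\alpha,G)$. The coefficient of $\Upsilon_\delta''(w)$ becomes
\begin{align*}
\tfrac12\sum_k[N_k]^2-[F]\cdot\nabla w={}&-a[\sqrt\lambda\nabla u]\cdot[\sqrt\lambda\nabla u]+\big([\sqrt\lambda]^2a+\tfrac12[\alpha]^2G\big)\nabla u_1\cdot\nabla u_2\\
&+[\gamma]\,b\cdot[\alpha\nabla u]-\tfrac12[\alpha\gamma]\,b\cdot\nabla w+\tfrac12h[\gamma]^2,
\end{align*}
and this is at most $Q$.
\end{proof}

Let $\rho$ be a solution on $I$, and let $\beta\le1/2$ and $M\ge1$ satisfy $[\beta,2M]\subset I$. From now on,
\[
\zeta=\theta_\beta-\theta_M,\qquad\hat\rho=(\rho\vee\beta)\wedge2M .
\]
By tangency, \eqref{kinetic} with $\psi=\varphi\zeta$ says that $u=S_\zeta(\rho)$ satisfies \eqref{general} and \eqref{FN} with
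\begin{equation}\label{truncated}
(\lambda,\alpha,\gamma)=\Big(\phi'(\hat\rho),\frac1{2\sqrt{\hat\rho}},\zeta(\rho)\sqrt\rho\Big),\qquad f=\tfrac14b\cdot\nabla\big(\zeta(\rho)\big)+\tfrac12h\rho\zeta'(\rho),
\end{equation}
and with $A_t(\varphi)=-q_t(\varphi\zeta')$. Thus $\Var_t(A)\le q_t(\theta_\beta'+\theta_M')$.

We measure errors by
\[
e=\sqrt\beta+\E\big|\{(x,t)\colon\beta<\rho<2\beta\}\big|+M^{-1/2}\E m+\E\int(\rho_0-M)_+ .
\]
We write $O(e)$ for any process $X$ with $\E\sup_t|X_t|\le Ce$, where $C$ does not depend on $\beta$, $M$, $I$, or $\rho$. By \eqref{level}, \eqref{cut}, conservation of mass, and $\int\nabla\cdot b=0$,
\begin{equation}\label{ends}
q_t(\theta_\beta')=\frac14\int_0^t\!\!\int Z_\beta(\rho)\nabla\cdot b+O(e),\qquad q_t(\theta_M')+\int S_{\theta_M}(\rho(t))=O(e).
\end{equation}

\begin{prop}\label{prop_compare}
Let $\rho_1$ and $\rho_2$ be solutions on intervals containing $[\beta,2M]$, with errors $e_1$ and $e_2$. Then
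\begin{equation}\label{compare}
\norm{\rho_1(t)-\rho_2(t)}_1\le\norm{\rho_{1,0}-\rho_{2,0}}_1+\frac12\int_0^t\!\!\int Z_\beta(\rho_1)Z_\beta(\rho_2)\nabla\cdot b+O(e_1+e_2).
\end{equation}
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem_kato} to $u_i=S_\zeta(\rho_i)$. Write $\zeta_i=\zeta(\rho_i)$ and $e=e_1+e_2$.

\textbf{The quadratic term.} In this step constants may depend on $\beta$ and $M$. The function $\zeta$ first increases and then decreases, and $w=\int_{\hat\rho_2}^{\hat\rho_1}\zeta$. Hence $\zeta_1\zeta_2|[\hat\rho]|\le|w|$. Since $\nabla u_i=\zeta_i\nabla\hat\rho_i$ and $[\lambda]^2+[\alpha]^2\le C|[\hat\rho]|$, the first part of $Q$ is at most $C|w||\nabla\hat\rho_1||\nabla\hat\rho_2|$.

Each of $\gamma$ and $\alpha\gamma$ has the form $H(\rho)$, where $H$ is comparable to $\zeta$ and $|(H^2)'|\le C\zeta$. Therefore $(\zeta_1+\zeta_2)|[H(\rho)]|\le C|[H(\rho)^2]|\le C|w|$. Altogether,
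\[
\Upsilon_\delta''(w)Q\le C\delta\,(1+|\nabla\hat\rho_1|)(1+|\nabla\hat\rho_2|).
\]
Letting $\delta\to0$, and using that $S_\zeta$ is $1$-Lipschitz, we obtain
\begin{equation}\label{kato}
\norm{w(t)}_1\le\norm{[\rho_0]}_1+\sum_{i=1}^2q_{i,t}(\theta_\beta'+\theta_M')+\int_0^t\!\!\int\sgn(w)[f]-\sum_k\int_0^t\!\!\int\sgn(w)[N_k]\dd B^k .
\end{equation}

\textbf{The first-order terms.} Since $S_\zeta$ is strictly increasing on $[\beta,2M]$, we have $\sgn(w)=\sgn([\hat\rho])$. So for every smooth nondecreasing function $H$ whose derivative is supported in $[\beta,2M]$,
\begin{equation}\label{sign}
\sgn(w)[H(\rho)]=|[H(\rho)]|,\qquad\sgn(w)\nabla[H(\rho)]=\nabla|[H(\rho)]| .
\end{equation}
Choose $H(0)=0$ and $H'=\zeta/(2\sqrt\eta)$. Then $N_k=\nabla\cdot(H(\rho)g_k)+R_\zeta(\rho)\nabla\cdot g_k$. By \eqref{sign} and tangency, the first part contributes $\int\nabla\cdot(|[H(\rho)]|g_k)=0$ to the stochastic integral. By \eqref{cut}, $\norm{R_\zeta(\rho_i)}_1\le C(\sqrt\beta+m_i/\sqrt M)$. So the stochastic integral in \eqref{kato} is $O(e)$.

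For $f$, we use \eqref{sign} with $H=\theta_\beta$ and $H=\theta_M$, and integrate by parts. The terms containing $h$ or $\theta_M$ are $O(e)$ by \eqref{cut} and Chebyshev's inequality. Hence
\[
\int_0^t\!\!\int\sgn(w)[f]=-\frac14\int_0^t\!\!\int|[Z_\beta(\rho)]|\,\nabla\cdot b+O(e).
\]

\textbf{The conclusion.} Insert \eqref{ends} into \eqref{kato}. The coefficient of $\nabla\cdot b$ is
\[
\tfrac14\big(Z_\beta(\rho_1)+Z_\beta(\rho_2)-|[Z_\beta(\rho)]|\big)=\tfrac12\min\big(Z_\beta(\rho_1),Z_\beta(\rho_2)\big),
\]
and this equals $\frac12Z_\beta(\rho_1)Z_\beta(\rho_2)$ outside $\{\beta<\rho_1<2\beta\}$. Finally, $0\le\rho_i-u_i\le2\beta+S_{\theta_M}(\rho_i)$, so $\norm{\rho_i-u_i}_1=O(e)$ by \eqref{ends}.
\end{proof}

\begin{thm}\label{thm_unique}
Any two stochastic kinetic solutions satisfy \eqref{contraction}.
\end{thm}

\begin{proof}
Let $\beta\to0$ and $M\to\infty$ in \eqref{compare}. Then $e_i\to0$ by dominated convergence. By Corollary~\ref{cor_tangent}, the integral term tends to $\frac t2\one_{\{m_1=m_2=0\}}\int\nabla\cdot b=0$, uniformly in $t$.
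\end{proof}

\subsection{Existence of stochastic kinetic solutions}\label{sec_exist}
For $n\ge2$ let $I_n=(1/n,n)$. Define $\phi_n$ by $\phi_n(0)=0$ and $\phi_n'(\eta)=\phi'((\eta\vee\frac1n)\wedge n)$. Define $\sigma_n(\eta)=\theta(2n\eta)\sqrt{\eta_+}$ for $\eta\le n$, and continue it by $\sigma_n'=Z_n/(2\sqrt\eta)$ for $\eta\ge n$. Then $\sigma_n$ is smooth and bounded, it vanishes on $(-\infty,0]$, and it equals $\sqrt\eta$ on $I_n$. Moreover $0\le\sigma_n'\le C/\sqrt\eta$ on $(0,\infty)$, uniformly in $n$.

We use two results of Krylov and Rozovskii; see \cite[Theorems~4.2.4 and 4.2.5]{LR}. They are applied to the triple $V=H^1(U)\subset L^2(U)\subset V^*$, with initial data in $L^2(\Omega;L^2(U))$.
\begin{enumerate}[(a)]
\item Let $\mathcal A\colon V\to V^*$ and $\mathcal B\colon V\to\ell^2(L^2(U))$ be predictable, affine, and uniformly bounded on bounded sets. Suppose that $2\langle\mathcal Au-\mathcal Av,u-v\rangle+\norm{\mathcal Bu-\mathcal Bv}^2\le0$ and $2\langle\mathcal Au,u\rangle+\norm{\mathcal Bu}^2\le C-C^{-1}\norm{\nabla u}_2^2$. Then $\dd u=\mathcal Au\dd t+\mathcal Bu\dd B$ has a solution in $L^2(\Omega\times[0,T];V)$.
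\item Suppose that $u\in L^2(\Omega\times[0,T];V)$ satisfies \eqref{general} for almost every $(\omega,t)$, with $A=0$ and with predictable $F$, $f$, $N$ in $L^2(\Omega\times U_T)$. Then $u$ has an adapted version with continuous paths in $L^2(U)$, and $\E\sup_t\norm u_2^2<\infty$.
\end{enumerate}

\begin{prop}\label{prop_reg}
For every $n$ there is a process $\rho_n\in L^2(\Omega\times[0,T];V)$, with $\rho_n(0)=\rho_0\wedge n$, that satisfies \eqref{general} and \eqref{FN} with $f=0$, $A=0$, and $(\lambda,\alpha,\gamma)=(\phi_n',\sigma_n',\sigma_n)(\rho_n)$. It is a solution on $I_n$.
\end{prop}

\begin{proof}
Constants may depend on $n$ in this proof.

\textbf{The delayed equation.} Let $u_j$ solve the equation with coefficients $(\phi_n',\sigma_n',\sigma_n)(v_j)$, where $v_j(t)=u_j(t-1/j)$ for $t>1/j$ and $v_j(t)=0$ otherwise. On successive intervals of length $1/j$ this equation is affine. The two inequalities in (a) follow from \eqref{cancel}, used with $\gamma=0$ for the first. So $u_j$ exists. By Lemma~\ref{lem_ito} with $\Psi=\eta^2$ and \eqref{cancel}, it is bounded in $L^2(\Omega\times[0,T];V)$ uniformly in $j$.

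The equation then gives $\E\int_{1/j}^T\norm{u_j-v_j}_{V^*}^2\le C/j$. Since $\norm y_2^2\le\norm y_{V^*}\norm y_V$, the function $\ve_j=|u_j-v_j|\wedge1$ tends to zero in measure on $\Omega\times U_T$. We pass to a subsequence along which $D_j=1+|\nabla u_j|$ converges weakly in $L^2(\Omega\times U_T)$ to some $D$. Also $\ve_jD_j\rightharpoonup0$, because $\ve_jy\to0$ strongly for each fixed $y\in L^2$.

\textbf{The Cauchy property.} Apply Lemma~\ref{lem_kato} to $u_i$ and $u_j$. The function $\phi_n'$ is bounded and $\frac12$-H\"older, while $\sigma_n$ and $\sigma_n'$ are bounded and Lipschitz. Hence
\[
Q\le C(|v_i-v_j|\wedge1)D_iD_j\le C(|w|+\ve_i+\ve_j)D_iD_j .
\]
Taking expectations,
\[
\sup_t\E\norm{u_i(t)-u_j(t)}_1\le C\delta+C_\delta\,\E\int_0^T\!\!\int\big((\ve_iD_i)D_j+D_i(\ve_jD_j)\big).
\]
As $i\to\infty$, the last expectation tends to $\E\int_0^T\!\int D\ve_jD_j$, and this tends to zero as $j\to\infty$. Since $\delta$ is arbitrary, $\lim_j\limsup_i\norm{u_i-u_j}_{L^1(\Omega\times U_T)}=0$. By the triangle inequality, $(u_j)$ is Cauchy in $L^1(\Omega\times U_T)$.

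Let $\rho_n$ be the limit. The coefficients converge boundedly in measure and $\nabla u_j\rightharpoonup\nabla\rho_n$, so $F$ and $N$ converge weakly in $L^2$. The stochastic integral is a bounded linear map, and hence weakly continuous. So $\rho_n$ solves the equation, and (b) provides continuous paths.

\textbf{The properties of $\rho_n$.} We apply Lemma~\ref{lem_ito} and \eqref{cancel}. First take a convex $\Psi$, with bounded second derivative, that is zero on $[0,\infty)$ and positive elsewhere. Since $\gamma=0$ on $\{\rho_n<0\}$, we get $\E\int\Psi(\rho_n(t))\le0$, so $\rho_n\ge0$. Mass is conserved because $N_k=\nabla\cdot(\sigma_n(\rho_n)g_k)$ has integral zero. Finally, take $\Psi$ as in \eqref{kinetic}, or $\Psi=S_\vartheta$, with $\psi$ or $\vartheta'$ supported in $I_n$. After an integration by parts we obtain \eqref{kinetic} and \eqref{level} with $q_n=q^{\rho_n}$.
\end{proof}

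\begin{thm}\label{thm_exist}
A subsequence of $(\rho_n)$ converges in $L^1(\Omega;C([0,T];L^1(U)))$ to a stochastic kinetic solution $\rho$ with initial data $\rho_0$ and kinetic measure $q^\rho$.
\end{thm}

\begin{proof}
Pass to a subsequence that generates a Young measure $\mu$. The errors $e_n$ of $\rho_n$ satisfy
\[
\limsup_ne_n\le\bar e:=\sqrt\beta+\E\int_0^T\!\!\int\mu([\beta,2\beta])+M^{-1/2}\E m+\E\int(\rho_0-M)_+ ,
\]
and $\bar e\to0$ as $\beta\to0$ and $M\to\infty$.

\textbf{Strong convergence.} Take the expectation of \eqref{compare} for $\rho_i$ and $\rho_j$, integrate in time, and let first $i$ and then $j$ tend to infinity. This gives
\[
\limsup_j\limsup_i\norm{\rho_i-\rho_j}_{L^1(\Omega\times U_T)}\le\frac12\E\int_0^T(T-t)\int\mu(Z_\beta)^2\,\nabla\cdot b+C\bar e .
\]
As $\beta\to0$ we have $\mu(Z_\beta)\to\mu(\{0\})$, which does not depend on $x$ by Proposition~\ref{prop_vacuum}. Since $\int\nabla\cdot b=0$, the right side tends to zero. Hence $\rho_n$ converges in $L^1(\Omega\times U_T)$ to some $\rho$.

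It follows that $\mu=\delta_\rho$ and that $\one_{\{\rho=0\}}$ does not depend on $x$. Therefore
\[
\lim_{\beta\to0}\lim_{i,j\to\infty}\E\int_0^T\Big|\int Z_\beta(\rho_i)Z_\beta(\rho_j)\nabla\cdot b\Big|=0,
\]
and \eqref{compare} shows that $(\rho_n)$ is Cauchy in $L^1(\Omega;C([0,T];L^1(U)))$. So $\rho$ is adapted, continuous, and nonnegative, it starts from $\rho_0$, and it satisfies (i). In the same way, \eqref{ends} gives
\begin{equation}\label{small}
\limsup_n\E q_{n,T}(\theta_\beta'+\theta_M')\to0\quad\text{as }\beta\to0\text{ and }M\to\infty .
\end{equation}

\textbf{The kinetic measure.} By \eqref{qbound}, each truncation $\hat\rho_n$ is bounded in $L^2(\Omega\times[0,T];V)$, so it converges weakly to $\hat\rho$. This proves (ii), and (iii) holds by definition. By lower semicontinuity, $q^\rho$ inherits \eqref{qbound}, and \eqref{small} gives $\E q_T^\rho(\theta_M')\to0$.

Now $\theta_K'\ge1/(CK)$ on $[\frac43K,\frac53K]$. Summing \eqref{qbound} over $K=(4/5)^j$ shows that $q^\rho$ is finite near $\eta=0$. For large $M$, the interval $[\frac43M,\frac53M]$ contains at least $M/4$ disjoint unit intervals, and one of them carries $q^\rho$-mass at most $Cq^\rho_T(\theta_M')$. So (iv) follows from Fatou's lemma.

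\textbf{The equation.} Let $u=S_\zeta(\rho)$. Define $F$, $N$, and $f$ by \eqref{FN} and \eqref{truncated}, and let $A$ be the resulting remainder in \eqref{general}. The corresponding quantities $F_n$, $N_n$, and $f_n$ for $\rho_n$ converge weakly in $L^2$. Indeed, they are affine in $\nabla\hat\rho_n$, with coefficients that converge boundedly in measure. Hence $A_{n,t}(\varphi)\rightharpoonup A_t(\varphi)$ in $L^2(\Omega)$ for every $t$ and $\varphi$.

The variation is a supremum of countably many finite linear combinations of the values $A_t(\varphi)$. The expected maximum of finitely many of these combinations is convex and continuous, and hence weakly lower semicontinuous. By monotone convergence,
\begin{equation}\label{varA}
\E\Var_T(A)\le\liminf_n\E\Var_T(A_n)\le\limsup_n\E q_{n,T}(\theta_\beta'+\theta_M').
\end{equation}

Let $\psi$ and $\Psi$ be as in (v), and take $\beta$ and $M$ such that $\psi$ is supported in $\overline U\times(2\beta,M)$. On $[2\beta,M]$ we have $S_\zeta(\eta)=\eta-c_\beta$ for a constant $c_\beta$. Hence $\Psi(x,u+c_\beta)=\Psi(x,\rho)$ everywhere, and the same holds for $\psi$ and its derivatives. Wherever these derivatives or $\psi$ are nonzero, $\zeta(\rho)=1$ and $f=0$. So Lemma~\ref{lem_ito} for $\Psi(x,\cdot+c_\beta)$, together with \eqref{cancel} and tangency, gives \eqref{kinetic} with $q=q^\rho$, up to an error of at most $\sup|\psi|\Var_T(A)$. This error does not depend on $\beta$ or $M$, so it vanishes by \eqref{small} and \eqref{varA}.
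\end{proof}

\subsection{Estimates for the solution}\label{sec_est}
Let $\kappa$ be the least constant with $G\le\kappa a$, and let $\bar\rho=m/|U|$. Constants $c$ depend only on $U$, $a$, $\phi$, and the exponent $p$, and constants $c_T$ depend also on $T$. Expressions containing $\log\rho$ are understood to be zero on $\{m=0\}$.

\begin{prop}\label{prop_energy}
Let $p\ge1$ and $\mathcal E(\eta)=\eta\log\eta-\eta+1$. The solution satisfies
\begin{gather*}
\sup_t\E\int\rho^{p+1}+\E\int_0^T\!\!\int\rho^{p-1}|\nabla\rho|^2\le c_T\Big(\E\int\rho_0^{p+1}+\norm b_\infty^{p+1}+\norm h_\infty^{p+1}\Big),\\
\E\Big(\sup_t\int\rho^2+\int_0^T\!\!\int|\nabla\rho|^2\Big)^p\le c\,\E\Big(\int\rho_0^2+\kappa m+T\norm b_\infty^2+T\norm h_\infty m\Big)^p,\\
\E\Big(\sup_t\int\mathcal E(\rho)+\int_0^T\!\!\int\frac{|\nabla\rho|^2}\rho\Big)^p\le c\,\E\Big(\int\mathcal E(\rho_0)+\kappa+T\norm h_\infty+\int_0^T\!\!\int|\nabla\cdot b||\log\rho|\Big)^p .
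\end{gather*}
\end{prop}

\begin{proof}
We may assume that the right sides are finite. Let $H\ge0$ be convex with $H''\in C_c^\infty((0,\infty))$, and let $D_t=q^\rho_t(H'')$. By \eqref{level} with $\vartheta=H'-H'(0)$ and conservation of mass,
\begin{equation}\label{convex}
\int H(\rho)\Big|_0^t+D_t=\int_0^t\!\!\int H''(\rho)\big(\tfrac14b\cdot\nabla\rho+\tfrac12h\rho\big)+\M_t,\qquad\langle\M\rangle_T\le c\kappa D_T\sup_t\int\rho H''(\rho).
\end{equation}
The bound on $\langle\M\rangle$ is the Cauchy--Schwarz inequality for the integrands $\int H''(\rho)\sqrt\rho\,g_k\cdot\nabla\rho$. The form \eqref{level} shows that $\langle\M\rangle_T$ is bounded and that $D_T$ has the moments used below. By Young's inequality, the term containing $b$ is at most $\frac12D_t+c\norm b_\infty^2\int_0^t\!\int H''(\rho)$.

For the first estimate take $H''=\eta^{p-1}\zeta$ and $H(0)=H'(0)=0$. If $8\beta\le\eta\le2M$, then $\zeta=1$ on $[\eta/4,\eta/2]$. Hence $\eta^{p+1}\zeta\le cH+(8\beta)^{p+1}$, and
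\[
H''\big(\norm b_\infty^2+\norm h_\infty\eta\big)\le c\big(H+\beta^{p+1}+\norm b_\infty^{p+1}+\norm h_\infty^{p+1}\big).
\]
We take expectations in \eqref{convex} and apply Gr\"onwall's inequality.

For the second estimate take $H''=\zeta$ and $H(0)=H'(0)=0$, so that $\int\rho H''(\rho)\le m$. For the third take $H''=\zeta/\eta$ and $H(1)=H'(1)=0$, so that $\int\rho H''(\rho)\le|U|$. In the third case we write the term containing $b$ as $-\frac14\int_0^t\!\int H'(\rho)\nabla\cdot b$ and use $|H'|\le|\log|$. In both cases the BDG and Young inequalities give, for every $\ve>0$,
\[
\E\sup_t|\M_t|^p\le\ve\,\E D_T^p+c\ve^{-1}\E\Big(\kappa\sup_t\int\rho H''(\rho)\Big)^p,
\]
and the first term is absorbed on the left. All three estimates follow by monotone convergence as $\zeta\uparrow1$.
\end{proof}

In the last proposition, $U$ is the torus and $G=\kappa a$. Let $L=\nabla\cdot a\nabla$. For mean-zero $y$, let $\norm y_{-1}^2=\int y\,(-L)^{-1}y$. Set
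\[
X=\sup_t\norm{\rho(t)}_2^2,\qquad\Phi=\phi+\frac\kappa8\log,\qquad W_t=\int_0^t\Big(\Phi(\rho)-\frac1{|U|}\int\Phi(\rho)\Big).
\]

\begin{prop}\label{prop_log}
If $\rho_0\in L^2(\Omega;L^2(U))$, then
\begin{multline}\label{h1}
\E\Big(\sup_t\norm{\rho-\bar\rho}_{-1}^2+\int_0^T\!\!\int\rho^2+\kappa\int_0^T\!\!\int(\rho-\bar\rho)\log\frac\rho{\bar\rho}\Big)\\
\le c\,\E\big(\norm{\rho_0-\bar\rho}_{-1}^2+T(\bar\rho^2+\norm b_\infty^2+\kappa\bar\rho)\big).
\end{multline}
If $\rho_0\in L^{2p}(\Omega;L^2(U))$ with $p\ge2$, then for $r\le t$ and $\tau=t-r$,
\begin{align}
\label{time}\E\norm{\rho(t)-\rho(r)}_{-1}^{2p}&\le c\,\E\Big(\tau\big(\norm b_\infty^2+\kappa m+(1+\kappa)X\big)+\sqrt{\kappa\tau}\,(m+X)\Big)^p,\\
\label{average}\E\norm{W_t-W_r}_{H^1}^{2p}&\le c\,\E\Big(\norm{\rho(t)-\rho(r)}_{-1}^2+\kappa m\tau+\norm b_\infty^2\tau^2\Big)^p .
\end{align}
If $p>2$ and $0<\varsigma<\frac14-\frac1{2p}$, then the norms of $\rho$ in $C^{0,\varsigma}([0,T];H^{-1}(U))$ and of $W$ in $C^{0,\varsigma}([0,T];H^1(U))$ have finite expectation.
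\end{prop}

\begin{proof}
Let $\Sigma_n(1)=0$ and $\Sigma_n'=(\sigma_n')^2$. Then $|\Sigma_n|\le c|\log|$, and $\Sigma_n\to\frac14\log$ locally uniformly on $(0,\infty)$. Let $v\ge0$ be either the mean of $\rho_n$ or its initial value. Set $Y=\norm{\rho_n-v}_{-1}^2$ and $z=(-L)^{-1}(\rho_n-v)$. It\^o's formula in the Hilbert space $H^{-1}$ gives
\[
Y\Big|_0^t+\int_0^t\!\!\int(\rho_n-v)(2\phi_n+\kappa\Sigma_n)(\rho_n)=\int_0^t\Big(\sum_k\norm{N_k}_{-1}^2-\int(\sigma_n\sigma_n')(\rho_n)\,b\cdot\nabla z\Big)+\M_t .
\]
Since $N_k=\nabla\cdot(\sigma_n(\rho_n)g_k)$ and $\sigma_n^2\le c\eta$, we have $\sum_k\norm{N_k}_{-1}^2\le c\kappa m$ and $\langle\M\rangle_t\le c\kappa mt\sup_{[0,t]}Y$. Also $\norm{\nabla z}_2\le c\norm{\rho_n-v}_2$ and $(\rho_n-v)\phi_n(\rho_n)\ge c^{-1}\rho_n^2-cv^2$. Therefore
\begin{equation}\label{master}
Y_t+\frac1c\int_0^t\!\!\int\rho_n^2+\kappa\int_0^t\!\!\int(\rho_n-v)\Sigma_n(\rho_n)\le Y_0+ct\big(\norm v_2^2+\norm b_\infty^2+\kappa m\big)+\M_t .
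\end{equation}
After stopping, the BDG and Young inequalities absorb $\M$ into moments of $\sup Y$, at the cost of the same moments of $c\kappa mt$.

\textbf{Proof of \eqref{h1}.} Let $v$ be the mean of $\rho_n$. We may replace $\Sigma_n(\rho_n)$ by $\Sigma_n(\rho_n)-\Sigma_n(v)$ in \eqref{master}, which makes the integrand nonnegative. Fatou's lemma gives \eqref{h1}. In particular, $\log\rho\in L^1(U_T)$ almost surely on $\{m>0\}$.

\textbf{Proof of \eqref{time}.} By Sobolev embedding, there is $\delta\in(0,1)$ such that $\norm\cdot_{-1}\le c\norm\cdot_1^\delta\norm\cdot_2^{1-\delta}$. The process $\rho(r+\cdot)$ is the unique solution with initial data $\rho(r)$, so we may assume that $r=0$. Let $v=\rho_0\wedge n$. Then $Y_0=0$ and
\[
-(\rho_n-v)\Sigma_n(\rho_n)\le c\,v\log_+\rho_n+c\,\rho_n\log_-\rho_n\le c\big(v^2+\rho_n+\rho_n^{1-\delta}\big).
\]
Let $y=\E(\norm{\rho(t)-\rho_0}_{-1}^{2p}\mid\F_0)^{1/p}$ and $\tilde X=\E(X^p\mid\F_0)^{1/p}$. By \eqref{master} and Fatou's lemma, $y\le y_1+y_2$, where
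\[
y_1=c\tau\big(\norm b_\infty^2+\kappa m+(1+\kappa)\tilde X\big),\qquad y_2=c\kappa\tau m^{1-\delta}.
\]
Hence $y\le y_1+\sqrt{yy_2}$. The interpolation inequality gives $y\le cm^{2\delta}\tilde X^{1-\delta}$, so $\sqrt{yy_2}\le c\sqrt{\kappa\tau}\,(m+\tilde X)$. This proves \eqref{time}.

\textbf{Proof of \eqref{average}.} On $\{m>0\}$, let $\beta\to0$ and $M\to\infty$ in \eqref{tested}. The measure term vanishes by \eqref{ends} and Corollary~\ref{cor_tangent}. Since $\int L\varphi=0$, we may replace $\ell_\zeta$ by $\ell_\zeta-\ell_\zeta(1)$, which converges to $\log$ and is dominated by $|\log|$. We obtain, for smooth $\varphi$ and then for all $\varphi\in C^2$,
\[
\int(W_t-W_r)L\varphi=\int\big(\rho(t)-\rho(r)\big)\varphi+\int\Gamma\cdot\nabla\varphi,\qquad\Gamma=\frac\tau4b-\sum_k\int_r^t\sqrt\rho\,g_k\dd B^k .
\]
By Schauder theory, $L(C^2)$ contains every smooth mean-zero function. So $W_t-W_r$ coincides with the mean-zero $H^1$-solution of this equation, and
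\[
\norm{W_t-W_r}_{H^1}\le c\big(\norm{\rho(t)-\rho(r)}_{-1}+\norm\Gamma_2\big).
\]
The BDG inequality in $L^2(U)$ now gives \eqref{average}.

Finally, $\E X^p<\infty$ by Proposition~\ref{prop_energy}. The right sides of \eqref{time} and \eqref{average} are therefore bounded by a constant times $\tau^{p/2}$, and Kolmogorov's continuity theorem gives the last claim.
\end{proof}

\begin{remark}\label{rem_est}
Together with conservation of mass, Propositions~\ref{prop_energy} and \ref{prop_log} give the estimates of \cite[Propositions~2.12 and 2.14--2.16]{F} for the square root. To obtain the form of \eqref{h1} used there, expand
\[
\int(\rho-\bar\rho)\log\frac\rho{\bar\rho}=\int\rho\log\rho+\bar\rho\int|\log(\rho\wedge1)|-\bar\rho\int\log(\rho\vee1).
\]
We have supplied expectations and constants omitted there, and normalized the entropy to be nonnegative. In \eqref{average} we have used the power of $\kappa$ that appears in the introduction of \cite{F}.
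\end{remark}

\appendix
\section{It\^o's formula with a remainder}\label{sec_ito}

Let $u$ be an adapted process with paths in $C([0,T];L^2(U))\cap L^2([0,T];H^1(U))$. Let $F$, $f$, and $N=(N_k)$ be predictable and almost surely square integrable on $U_T$, with values in $\R^d$, $\R$, and $\ell^2$. Equation \eqref{general} means that
\[
A_t(\varphi)=\int u\varphi\Big|_0^t+\int_0^t\!\!\int(F\cdot\nabla\varphi-f\varphi)+\sum_k\int_0^t\!\!\int N_k\varphi\dd B^k\qquad\text{for }\varphi\in C^1(\overline U).
\]
This defines a continuous process $A$ with values in $C^1(\overline U)^*$. Let $\Var_t(A)$ be the supremum of $\sum_j(A_{t_{j+1}}-A_{t_j})(\varphi_j)$ over partitions of $[0,t]$ and functions $\varphi_j\in C^1(\overline U)$ with $|\varphi_j|\le1$. By continuity and separability, countably many choices suffice.

\begin{lem}\label{lem_ito}
Suppose that $\Var_T(A)<\infty$ almost surely. Let $\Psi\in C^\infty(\overline U\times\R)$ be such that $\psi=\partial_\eta\Psi$ has bounded first derivatives. Then, with $\psi$ and its derivatives evaluated at $(x,u)$,
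\[
\int\Psi(x,u)\Big|_0^t=\int_0^t\!\!\int\Big(\psi f-F\cdot\nabla_x\psi+\partial_\eta\psi\Big(\tfrac12\sum_kN_k^2-F\cdot\nabla u\Big)\Big)-\sum_k\int_0^t\!\!\int\psi N_k\dd B^k+J_t ,
\]
where $|J_t|\le\sup|\psi|\,\Var_t(A)$, and $J=0$ if $A=0$.
\end{lem}

\begin{proof}
Let $P_\ve$ be the Neumann or periodic heat semigroup. It has a smooth symmetric kernel, it contracts $L^\infty$, $L^2$, and $H^1$, and it converges strongly to the identity on $L^2$ and $H^1$. Thus $P_\ve u$ is a continuous semimartingale in $H^j(U)$ for $j>d/2$, a space on which $v\mapsto\int\Psi(x,v)$ is smooth. With $\psi^\ve=P_\ve(\psi(\cdot,P_\ve u))$, It\^o's formula in this Hilbert space gives
\begin{align*}
\int\Psi(x,P_\ve u)\Big|_0^t={}&\int_0^t\!\!\int\Big(\psi^\ve f-F\cdot\nabla\psi^\ve+\tfrac12(\partial_\eta\psi)(x,P_\ve u)\sum_k(P_\ve N_k)^2\Big)\\
&-\sum_k\int_0^t\!\!\int\psi^\ve N_k\dd B^k+\int_0^t\dd A(\psi^\ve).
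\end{align*}
The last term is a Stieltjes integral, whose Riemann sums are bounded by $\sup|\psi|\Var_t(A)$. As $\ve\to0$, we have $P_\ve N\to N$ in $L^2(U_T;\ell^2)$. Moreover $\psi^\ve\to\psi(\cdot,u)$ in $L^2([0,T];H^1(U))$, and in $L^2(U)$ at each time, boundedly in time. So every other term converges in probability to its stated limit. Continuity in $t$ makes the conclusion hold for all times at once.
\end{proof}

\end{document}
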